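# The strong CP problem, horizons, and the decoherence threshold of topological sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torrieri and Truran proposed that causal horizons destroy the coherence between topological sectors, and that this removes the $\theta$ angle. We decide both steps in four-dimensional $SU(N)$ lattice gauge theory with an integer topological charge, with or without dynamical Wilson quarks. The first step fails. A local observable reads off $e^{i\theta}$ exactly, whatever is done outside the region that supports it, and at weak coupling it shows that CP is violated in infinite volume for every $\theta\notin\pi\mathbb Z$. The second step holds above a sharp threshold. If coherence is damped by a factor $e^{-\gamma Q^2}$ in a four-volume $V$, then at weak coupling CP is restored if and only if $\gamma V\to\infty$. The sufficiency of this condition holds at every coupling, with a bound that does not involve the lattice spacing. The threshold is proved without assuming a mass gap, clustering or a dilute instanton gas.

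## I. Introduction to the strong CP problem

The fields of a Yang–Mills theory fall into sectors labelled by an integer charge $Q$. An instanton [2] changes the winding number $n$ of the spatial field by one unit, and the vacuum is a superposition $\sum_n e^{in\theta}|n\rangle$. In the path integral, each history then carries a phase $e^{i\theta Q}$. This phase breaks P and CP unless $\theta$ is $0$ or $\pi$, while the neutron's electric dipole moment requires $|\theta|\lesssim10^{-10}$. The strong CP problem is to explain this smallness [3].

Torrieri and Truran [1] suggested an explanation that needs no new fields. Their argument, which they present as heuristic, has two steps.

1. Since $Q$ is a surface integral, tracing over the fields behind a horizon makes the sum over winding numbers incoherent.
2. An incoherent sum is physically the theory at $\theta=0$.

To test the two steps separately, we allow any degree of decoherence:

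$$
\sum_{m,n}e^{i(m-n)\theta}|m\rangle\langle n|\;\longrightarrow\;\sum_{m,n}e^{i(m-n)\theta-\gamma(m-n)^2}|m\rangle\langle n| .\tag{1}
$$

Used as the boundary state of the path integral, this gives each history the weight $e^{i\theta Q-\gamma Q^2}$. The value $\gamma=0$ is the usual vacuum, and $\gamma=\infty$ is the replacement made in [1].

Our main result concerns the lattice theory of Section II, at weak coupling and for $\theta\notin\pi\mathbb Z$:

> All CP-odd local gluonic expectation values vanish as $V\to\infty$ if and only if $\gamma V\to\infty$. Tracing over the fields behind a horizon corresponds to $\gamma=0$.

Section II derives the estimates that control the complex measure at real $\theta$. Section III disproves the first step above. Section IV proves the second and locates its threshold. The appendix constructs the lattice charge.

Whether $\theta$ is observable is still debated [3–6]. The closest earlier work is the following.

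- Fixed topology reproduces $\theta=0$ up to $1/V$ corrections. This was obtained from a saddle point expansion in $\theta$, which assumes a smooth vacuum energy [7].
- The usual $\theta$ dependence has been argued to survive infinite volume and changes of boundary conditions, using effective theory [8], a mass gap [9] or edge modes [10].
- Vafa and Witten showed that $\theta=0$ minimizes the vacuum energy [11]. This does not by itself control local observables at $\theta\neq0$.
- Our tools include the admissibility condition [12], reflection positivity in the presence of a topological density [13], chessboard estimates [14], and the conditioning on boundary values familiar from Gibbs states.

To our knowledge, neither the threshold nor local CP violation at every real $\theta\notin\pi\mathbb Z$ in infinite volume has been proved before in four-dimensional lattice QCD.

## II. Lattice QCD at real $\theta$: reflection positivity as a link between scales

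Take a periodic hypercubic lattice of unit spacing and side $L\ge4$, with $L$ a power of two and $V=L^4$. The links lie in $SU(N)$, $N\geq2$, and carry normalized Haar measure. The action is $\beta S$, where

$$
S=\sum_p\operatorname{Re}\operatorname{tr}(1-U_p),\qquad \beta=2/g^2 .
$$

A field is *admissible* if $\|1-U_p\|<\varepsilon$ for every plaquette. Here $\varepsilon$ is a small constant depending only on $N$.

A *block* $B$ is a closed hypercube of side $R\le L/2$, with $R$ a power of two. We write $S_B$ for the action of its plaquettes. The appendix assigns a charge $q_c$ to each unit cell $c$ of an admissible field. With $Q=\sum_cq_c$ and $Q_B=\sum_{c\subset B}q_c$, it has these properties.

- **(Q1)** $q_c$ is a real, continuous, gauge invariant function of the links of $c$. It is a pseudoscalar under lattice symmetries and is even under charge conjugation. It vanishes if the plaquettes of $c$ are trivial, and $|q_c|\le1/4$.
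- **(Q2)** $Q$ is an integer.
- **(Q3)** For every $\delta>0$ and all large $R$, there is an admissible field $I$ on $B$, equal to $1$ on $\partial B$, with $Q_B(I)=1$ and $S_B(I)<4\pi^2+\delta/2$.

Quarks enter through a determinant $\mathcal D(U)$. Let $\vartheta$ be the reflection in a pair of opposite lattice hyperplanes, and put $\Theta F=\overline{F\circ\vartheta}$. We need three properties.

- **(D1)** $\mathcal D$ is nonnegative and not identically zero. It is invariant under gauge transformations, lattice symmetries and charge conjugation.
- **(D2)** $\mathcal D$ is a polynomial of degree at most $d$ in the real and imaginary parts of the entries of each link, with $d$ independent of $L$.
- **(D3)** $\int dU\,\mathcal D\,F\,\Theta F\ge0$ for every bounded gauge invariant function $F$ of the links in one closed half of the lattice.

The pure gauge theory is the case $\mathcal D=1$. The properties also hold for any number of degenerate pairs of Wilson quarks with $r=1$, hopping parameters $\kappa<1/6$ and antiperiodic boundary conditions. In that case (D3) is the site reflection positivity of Wilson's action [15].

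An *observable* is a bounded, measurable, gauge invariant function of finitely many links. Define

$$
Z(\theta)=\int_{\rm adm}dU\,\mathcal D\,e^{-\beta S+i\theta Q},\qquad E(\theta)=-\frac1V\ln\frac{Z(\theta)}{Z(0)},\tag{2}
$$

and let $\langle\cdot\rangle_\theta$ be the normalized expectation. The function $Z$ is even and $2\pi$-periodic.

Any lattice reflection $P$ conjugates the weight. Hence, for real $F$,

$$
\langle F-F\circ P\rangle_\theta=2i\operatorname{Im}\langle F\rangle_\theta .\tag{3}
$$

Charge conjugation is exact. So CP violation in the gluonic sector is measured by the imaginary parts of the expectations of real observables.

The torus is tiled by $n=V/R^4$ copies $B_1,\dots,B_n$ of $B$. For an observable $F$ in $B$, let $F_j$ be its image in $B_j$ under successive reflections $\Theta$ in the faces of the blocks.

**Lemma 1.** *For all $\beta\geq0$, $L$ and real $\theta$, we have $Z(\theta)>0$ and*

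$$
0\le E(\theta)\le\tfrac12\ln2,\qquad E''(\theta)\le\tfrac14,\tag{4}
$$

$$
|\langle F\rangle_\theta|\le e^{R^4E(\theta)}\Big\langle\prod_j|F_j|\Big\rangle_0^{1/n}.\tag{5}
$$

*Proof.* Both $i$ and $q_c$ change sign under $\Theta$. Therefore $1_{\rm adm}e^{-\beta S+i\theta Q}=W\,\Theta W$, where $W$ contains the factors from one half of the lattice and the square roots of the factors in the two hyperplanes. By (D3), the weight in (2) is reflection positive. Only reflections through sites are used, so the conflict between admissibility and positivity of the one-step transfer matrix [16] does not arise.

Whenever $Z(\theta)>0$, the Cauchy–Schwarz inequality gives $|\langle F\rangle_\theta|^2\le\langle F\,\Theta F\rangle_\theta$. Reflecting in a face of $B$ doubles the support in one direction. Since $L/R$ is a power of two, we can repeat this until the support fills the torus. This gives the chessboard estimate

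$$
|\langle F\rangle_\theta|\le\Big\langle\prod_jF_j\Big\rangle_\theta^{1/n}.\tag{6}
$$

Take $R=1$ and $F=e^{itq_c}$, so that $\prod_jF_j=e^{itQ}$. Then

$$
\frac{Z(\theta+t)}{Z(\theta)}\ge|\langle e^{itq_c}\rangle_\theta|^V.\tag{7}
$$

At $\theta=0$ the measure is positive, and $\cos tq_c\ge2^{-1/2}$ for $|t|\le\pi$. Thus $2^{-V/2}Z(0)\le Z(t)\le Z(0)$. This proves $Z>0$ and the first part of (4). Bounding the integrand on the right of (6) by its modulus gives (5).

Finally, $\langle q_c\rangle_\theta=iE'(\theta)$, and $\langle q_c^2\rangle_\theta$ is real by (3). Expanding (7) to second order in $t$ gives $E''\le E'^2+\langle q_c^2\rangle_\theta$. By (5) with $R=1$, we have $|E'|\le\sqrt2/4$ and $|\langle q_c^2\rangle_\theta|\le\sqrt2/16$. Hence $E''\le1/4$. ∎

To summarize, the phase of the measure costs at most a factor $e^{R^4E(\theta)}$ in a block, however large the surrounding volume is.

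## III. The topological term seen from one side of a horizon

We use the Euclidean description of horizons adopted in [1], following Laflamme [17]. Tracing over hidden fields means integrating over them. The correlators of the accelerated observer are the resulting integrals with sources placed on the visible side.

Take a block $B$ on the visible side. Write $\eta$ for the links in $\partial B$, and call the other links of $B$ *interior*. Let $\mathcal P$ be the finite-dimensional space of real polynomials in the interior links, of degree at most $d$ in each. Put $w_B=e^{-\beta S_B}$ if the field on $B$ is admissible, and $w_B=0$ otherwise. The weight in (2) has the form

$$
h\;w_B\,e^{i\theta Q_B}.\tag{8}
$$

We call $h$ an *exterior* if (8) is integrable and if, with all variables except the interior links fixed, the real and imaginary parts of $h$ lie in $\mathcal P$. The dependence on interior links is there only to accommodate the quarks.

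The vacuum is one exterior. Others are obtained by changing the lattice or the metric outside $B$, adding a boundary term on a horizon, coupling the outside fields to a bath, or damping the charge hidden behind the horizon. We write $[F]_h$ for the integral of $F$ against (8). From now on, $P$ is the reflection of $B$ in a spatial midplane.

**Theorem 1.** *Fix $N$, $d$ and $\delta>0$. There are constants $R$, $C$ and $\beta_0$ with the following property. For each $\beta\ge0$ there are real observables $O_0,O_{\pm1}$ in $B$ that do not depend on $\theta$, on the quark masses or on the exterior. They are even under charge conjugation, $O_0$ is an indicator function, and*

$$
O_k\circ P=O_{-k},\qquad |O_{\pm1}|\le C\,e^{(8\pi^2+\delta)/g^2}.
$$

*(a) For every coupling, every real $\theta$ and every exterior,*

$$
[O_{\pm1}]_h=e^{\pm i\theta}\,[O_0]_h .\tag{9}
$$

*(b) For $\beta\ge\beta_0$, every real $\theta$ and every $L\ge2R$, we have $\frac12\le\langle O_0\rangle_\theta\le\frac32$. Hence the CP-odd observable $A=O_1-O_{-1}$ satisfies*

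$$
\langle A\rangle_\theta=2i\sin\theta\,\langle O_0\rangle_\theta,\qquad|\langle A\rangle_\theta|\ge|\sin\theta| .\tag{10}
$$

*Proof.* **Local sectors.** Fix $R$ and $I$ as in (Q3). Let $\tau>0$ be small. Let $\mathcal G$ be the set of boundary fields $\eta$ that are gauge equivalent to one with all links within $\tau$ of $1$.

Take $\eta\in\mathcal G$ in such a gauge, fill $B$ with any admissible field, and set all links outside $B$ equal to $1$ on a torus. If $4\tau<\varepsilon$, the result is admissible, so its total charge is an integer. The charge outside $B$ does not depend on the filling. By (Q1) it is less than $1/4$ in modulus when $\tau$ is small. Hence every admissible filling of $\eta$ has

$$
Q_B=\nu(\eta)+k,\qquad|\nu(\eta)|<\tfrac14,\quad k\in\mathbb Z.\tag{11}
$$

Let $D_0(\eta)$ be the set of admissible fillings with $k=0$. Let $D_{\pm1}(\eta)$ be the set of those with $k=\pm1$ and $S_B<4\pi^2+\delta/2$.

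Decrease $\tau$ so that every field on $B$ within $\tau$ of $I$ is admissible, obeys this action bound, and has $|Q_B-1|<1/4$. Then, for every $\eta\in\mathcal G$, the set $D_1(\eta)$ contains a gauge transform of the $\tau$-neighbourhood of the interior links of $I$. The same holds for $D_{-1}(\eta)$, with $I$ replaced by its mirror image.

**The observables.** A polynomial on a product of copies of $SU(N)$ that vanishes on a nonempty open set vanishes identically. The space $\mathcal P$ is finite-dimensional and gauge invariant. So there is a constant $K$, independent of $\eta$ and $\beta$, such that

$$
\sup|\phi|\le K\,\|\phi\|_{L^2(D_{\pm1}(\eta))}\qquad(\phi\in\mathcal P,\ \eta\in\mathcal G).\tag{12}
$$

The linear functional $\phi\mapsto\int_{D_0(\eta)}w_B\,\phi$ is bounded by $\sup|\phi|$. By (12) and the Riesz representation theorem, there is a unique $r^\pm_\eta\in\mathcal P$ with

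$$
\int_{D_{\pm1}(\eta)}r^\pm_\eta\,\phi=\int_{D_0(\eta)}w_B\,\phi\qquad\text{for all }\phi\in\mathcal P.\tag{13}
$$

Its $L^2(D_{\pm1}(\eta))$ norm is at most $K$, so $\sup|r_\eta^\pm|\le K^2$. It is measurable in $\eta$, since it is obtained by inverting a Gram matrix. Define

$$
O_0=1_{\mathcal G}(\eta)\,1_{D_0(\eta)},\qquad O_{\pm1}=1_{\mathcal G}(\eta)\,1_{D_{\pm1}(\eta)}\,e^{\beta S_B}\,r^\pm_\eta .
$$

The uniqueness in (13) gives gauge invariance and the stated behaviour under $P$ and charge conjugation. The bound on $O_{\pm1}$ holds with $C=K^2$.

**Part (a).** Fix everything except the interior links. If $\eta\notin\mathcal G$, all three observables vanish. Otherwise, (11) and (13) give

$$
\int h\,w_Be^{i\theta Q_B}O_{\pm1}
=e^{i\theta(\nu\pm1)}\int_{D_{\pm1}}r^\pm_\eta h
=e^{\pm i\theta}\,e^{i\theta\nu}\int_{D_0}w_Bh .
$$

The last expression is $e^{\pm i\theta}$ times the corresponding integral of $O_0$. Integrating over the remaining variables gives (9).

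**Part (b).** In an axial gauge on $B$, small plaquettes force all links to be close to $1$. So there is $\sigma>0$ such that $S_B<\sigma$ implies $O_0=1$.

Put $F=1-O_0$. If $\prod_jF_j\ne0$, then $S_{B_j}\ge\sigma$ for every $j$. A plaquette lies in at most four blocks, so $S\ge n\sigma/4$. Therefore

$$
Z(0)\Big\langle\prod_jF_j\Big\rangle_0\le e^{-\beta n\sigma/4}\,\sup\mathcal D.\tag{14}
$$

To bound $Z(0)$ from below, restrict every link to the ball of radius $u$ around $1$. Choose $u$ so that $4u<\varepsilon$ and $48Nu^2R^4\le\sigma/8$. The restricted fields are admissible and have $S\le48Nu^2V\le n\sigma/8$.

By equivalence of norms, a polynomial of degree at most $d$ in one link is bounded everywhere by $C_u$ times the integral of its modulus over this ball. Apply this to $\mathcal D$, one link at a time. It gives

$$
Z(0)\ge e^{-\beta n\sigma/8}\,C_u^{-4V}\sup\mathcal D.\tag{15}
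$$

Combining (4), (5), (14) and (15),

$$
|1-\langle O_0\rangle_\theta|\le2^{R^4/2}\,C_u^{4R^4}\,e^{-\beta\sigma/8}.
$$

The right side is independent of $L$, $\theta$ and the quark masses, and it is at most $1/2$ for large $\beta$. The expectation $\langle O_0\rangle_\theta$ is real by (3). Equation (10) now follows from (9). ∎

For a general exterior, both sides of (9) could vanish. The next statement shows what an exterior would have to do to restore parity.

**Corollary 1.** *Let $\theta\notin\pi\mathbb Z$, and let the coupling and the exterior be arbitrary. If the complex measure that (8) induces on the links of $B$ is invariant under $P$, then it vanishes identically on the set $\{S_B<\sigma\}$ of weak fields.*

*Proof.* Let $f$ be a polynomial in the links of $B$. Increase $d$ so that $fh$ and $(f\circ P)h$ are exteriors. This changes $O_{\pm1}$, but not $R$, $O_0$ or $\sigma$. By (9) and invariance under $P$,

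$$
e^{i\theta}[fO_0]_h=[fO_1]_h=[(f\circ P)O_{-1}]_h=e^{-i\theta}[(f\circ P)O_0]_h=e^{-i\theta}[fO_0]_h .
$$

Thus $[fO_0]_h=0$. Polynomials are dense in the continuous functions, so the measure vanishes where $O_0=1$. ∎

To summarize, the ratio $[O_1]_h/[O_0]_h$ compares adjacent winding sectors. Whenever it is defined, it has modulus one and phase $\theta$, for every geometry and horizon outside $B$. No coherence is lost, and all these observers find the same angle.

Equation (11) shows where the first step of [1] goes wrong. Gauge invariant data on a surface fix the enclosed charge only modulo integers. The phase $e^{i\theta k}$ belongs to the integer part, which no degree of freedom outside the surface records.

## IV. The decoherence picture of $\theta$

We now impose (1) directly. Let $\langle\cdot\rangle_{\theta,\gamma}$ be the expectation obtained by inserting $e^{-\gamma Q^2}$ in (2). For $\gamma=\infty$ this means restricting to $Q=0$. We may take $|\theta|\le\pi$.

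For $0<\gamma<\infty$, let $\varphi(x)$ be the Gaussian density with mean $\theta$ and variance $2\gamma$. For $\gamma=\infty$, let it be uniform on $[-\pi,\pi]$. In both cases the new weight is the average of $e^{ixQ}$ against $\varphi$. Thus

$$
\langle F\rangle_{\theta,\gamma}=\int\omega(dx)\,\langle F\rangle_x,\qquad
\omega(dx)=\frac{\varphi(x)\,e^{-VE(x)}\,dx}{\mathcal N},\qquad
\mathcal N=\langle e^{i\theta Q-\gamma Q^2}\rangle_0 .\tag{16}
$$

By Lemma 1, $\omega$ is a probability measure.

**Theorem 2.** *Let $\beta\ge0$ and $0<\gamma\le\infty$. Let $F$ be a real observable with $|F|\le1$ in a block of any side $R$, and put*

$$
\Delta=\frac{R^4}{V}\left[\frac{\theta^2}{2\gamma}+\ln\Big(16\big(1+\langle Q^2\rangle_0\big)\Big)\right].
$$

*(a) In every volume,*

$$
|\operatorname{Im}\langle F\rangle_{\theta,\gamma}|\le\sqrt{e^\Delta-1}.\tag{17}
$$

*In particular, if $\gamma V\to\infty$ as $V\to\infty$, all CP-odd local expectation values tend to zero.*

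*(b) Suppose that $\gamma V\to\infty$ and that the $\theta=0$ theory has no first-order transition with respect to $F$, in the sense that*

$$
\psi(t)=\limsup_{L\to\infty}\frac1n\ln\Big\langle\prod_j(1+tF_j)\Big\rangle_0
$$

*is differentiable at $t=0$. Then $\langle F\rangle_{\theta,\gamma}-\langle F\rangle_0\to0$.*

*(c) Suppose that $\gamma V\to\infty$ and $\mathcal D=1$. Then, with no further assumption, the state on $B$ is within total variation distance $o(1)$ of a mixture of $\theta=0$ Gibbs measures on $B$ with fixed boundary links.*

*Proof.* We first bound $\mathcal N$ from below. The function $e^{-VE(x)}=\langle\cos xQ\rangle_0$ is positive, and it is at least $1-x^2\langle Q^2\rangle_0/2$. Put $x_0=(1+\langle Q^2\rangle_0)^{-1/2}$. Keeping only $|x|\le x_0$ in the Fourier integral,

$$
\langle1_{Q=0}\rangle_0=\int_{-\pi}^\pi\frac{dx}{2\pi}\,e^{-VE(x)}\ge\frac{5x_0}{6\pi}\ge\frac{x_0}4 .
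$$

Since $E$ is even, for finite $\gamma$ we have

$$
\mathcal N=e^{-\theta^2/4\gamma}\int\frac{dx}{\sqrt{4\pi\gamma}}\,e^{-x^2/4\gamma}\cosh\!\Big(\frac{x\theta}{2\gamma}\Big)e^{-VE(x)}
\ge e^{-\theta^2/4\gamma}\langle e^{-\gamma Q^2}\rangle_0 .
$$

So, for every $\gamma\in(0,\infty]$,

$$
\mathcal N\ge\frac{e^{-\theta^2/4\gamma}}{4\sqrt{1+\langle Q^2\rangle_0}},\qquad\text{that is,}\qquad\mathcal N^{-1/n}\le e^{\Delta/2}.\tag{18}
$$

Jensen's inequality gives

$$
\int\omega(dx)\,e^{R^4E(x)}\le\Big(\int\omega(dx)\,e^{VE(x)}\Big)^{1/n}=\mathcal N^{-1/n}.
$$

Averaging (5) over $\omega$, we find for every complex observable $X$ in $B$ that

$$
|\langle X\rangle_{\theta,\gamma}|\le e^{\Delta/2}\Big\langle\prod_j|X_j|\Big\rangle_0^{1/n}.\tag{19}
$$

For (a), put $y=\operatorname{Im}\langle F\rangle_{\theta,\gamma}$ and $X=1-iyF$. Then $\operatorname{Re}\langle X\rangle_{\theta,\gamma}=1+y^2$ and $|X|\le\sqrt{1+y^2}$. So (19) gives $1+y^2\le e^\Delta$, which is (17). Since $\langle Q^2\rangle_0\le V^2/16$, we have $\Delta\to0$ whenever $\gamma V\to\infty$.

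For (b), take $X=1+tF$ with $|t|<1$. Then (19) gives

$$
\limsup_{L\to\infty}\ t\operatorname{Re}\langle F\rangle_{\theta,\gamma}\le e^{\psi(t)}-1 .
$$

Letting $t\to0$ from both sides shows that $\operatorname{Re}\langle F\rangle_{\theta,\gamma}\to\psi'(0)$. The same argument, using (5) at $\theta=0$, gives $\langle F\rangle_0\to\psi'(0)$. The imaginary part tends to zero by (a).

For (c), the state at angle $x$ has a density on $B$ of the form $H_x(\eta)\,w_B\,e^{ixQ_B}$. Its modulus $|H_x(\eta)|\,w_B$ is a mixture of $\theta=0$ Gibbs weights. Consider the positive measure $d\mu=\omega(dx)\,|H_x|\,w_B\,dU$, and write $e^{i\alpha}$ for the phase that was removed. Then $\int e^{i\alpha}d\mu=1$. By (5) and the Jensen bound above, the mass $M$ of $\mu$ lies in $[1,e^{\Delta/2}]$. The Cauchy–Schwarz inequality gives

$$
\int|e^{i\alpha}-1|\,d\mu\le\sqrt{2M(M-1)}\longrightarrow0 .\qquad∎
$$

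The bound (17) involves only $R^4/V$, $\theta$, $\gamma$ and $\langle Q^2\rangle_0$. It therefore passes unchanged to any continuum limit in which these quantities converge. It also shows that very weak decoherence is enough, for example $\gamma=V^{-1/2}$.

We next show that the condition $\gamma V\to\infty$ cannot be relaxed.

**Theorem 3.** *Let $\beta\ge\beta_0$ and $0<\theta<\pi$, and let $A$ be the observable of Theorem 1. If $V\to\infty$ along a sequence with $\gamma V\le s<\infty$, then*

$$
\liminf\ \operatorname{Im}\langle A\rangle_{\theta,\gamma}\ge\frac{\sin\theta}{1+s/2}.\tag{20}
$$

*Proof.* For $\gamma=0$ this follows from (10), so assume $\gamma>0$. By (10) and (16),

$$
\operatorname{Im}\langle A\rangle_{\theta,\gamma}=\int\omega(dx)\,2\sin x\,\langle O_0\rangle_x,\qquad\tfrac12\le\langle O_0\rangle_x\le\tfrac32.\tag{21}
$$

Put $\lambda=(1+s/2)^{-1}$, $a=\lambda\theta$ and $b=\pi-\lambda(\pi-\theta)$, so that $0<a<\theta<b<\pi$. Fix a small $\zeta>0$ and let $J=[a-\zeta,b+\zeta]\subset(0,\pi)$. We show that $\omega(J)\to1$.

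The density of $\omega$ is proportional to

$$
\rho(x)=\exp\!\big[-VE(x)-(x-\theta)^2/4\gamma\big].
$$

By symmetry, $E'(0)=E'(\pi)=0$. So (4) gives $-(\pi-x)/4\le E'(x)\le x/4$ on $[0,\pi]$. Using $1/\gamma\ge V/s$, we obtain

$$
(\ln\rho)'\ge V\Big[\frac{\theta-x}{2s}-\frac x4\Big]\ge\frac V4(a-x)\qquad\text{on }[0,a],
$$

$$
(\ln\rho)'\le V\Big[\frac{\pi-x}4-\frac{x-\theta}{2s}\Big]\le-\frac V4(x-b)\qquad\text{on }[b,\pi].
$$

Hence $\rho$ on $[0,a-\zeta]$ is at most $e^{-V\zeta^2/16}$ times its minimum on $[a-\zeta/2,a]$. The same holds at the other end. Therefore $\omega([0,\pi]\setminus J)\to0$.

Every other real $x$ is an image $\pm y+2\pi k$ of some $y\in[0,\pi]$, and $E(x)=E(y)$. Consider the excess $(x-\theta)^2-(y-\theta)^2$.

- For $x=-y$ it equals $4y\theta$.
- For $x=2\pi-y$ it equals $4(\pi-y)(\pi-\theta)$.
- For all other images, $|x-\theta|\ge\pi$ while $|y-\theta|\le\max(\theta,\pi-\theta)$. The excess is then bounded below by a positive constant and grows quadratically in $k$.

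Since $\gamma\to0$, the sum of $\rho(x)/\rho(y)$ over the images is bounded uniformly on $[0,\pi]$ and tends to zero uniformly on $J$. This proves $\omega(J)\to1$.

The integrand in (21) is bounded by $3$ in modulus, and it is at least $\sin x$ on $J$. Letting $\zeta\to0$, the lower limit in (20) is at least

$$
\min\{\sin\lambda\theta,\ \sin\lambda(\pi-\theta)\}\ge\lambda\sin\theta ,
$$

where the last step uses the concavity of the sine on $[0,\pi]$. ∎

If $\gamma V$ does not tend to infinity, it is bounded along a subsequence. Theorems 2(a) and 3, together with periodicity and reflection in $\theta$, therefore give the threshold.

**Corollary 2.** *For $\beta\ge\beta_0$ and $\theta\notin\pi\mathbb Z$, all CP-odd local gluonic expectation values tend to zero as $V\to\infty$ if and only if $\gamma V\to\infty$.*

The observable $A$ lives at the scale of the cutoff. The same threshold can be seen in physical units, in the topological density itself, under the usual assumption that $\theta=0$ is the only minimum of the vacuum energy.

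**Proposition 1.** *Let the coupling be arbitrary, $0<\theta<\pi$ and $0<\alpha<\min(\theta,\pi-\theta)$. Suppose that $E(x)\ge E_*>0$ for $\alpha\le|x|\le\pi$ and all large $V$. If $\gamma=s/V$ with $s>\theta^2/4E_*$, then every limit point of $\operatorname{Im}\langle q_c\rangle_{\theta,\gamma}$ lies in*

$$
\Big[\frac{\theta-\alpha}{2s},\ \frac{\theta+\alpha}{2s}\Big].
$$

*Proof.* Differentiating the two expressions for $\mathcal N$ in (16) with respect to $\theta$ gives the exact identity

$$
\operatorname{Im}\langle q_c\rangle_{\theta,\gamma}=\frac{\theta-\int x\,\omega(dx)}{2\gamma V}.
$$

By (18), $\mathcal N\ge e^{-V\theta^2/4s}/(V+4)$. Now estimate $\int(1+|x|)\,\varphi(x)\,e^{-VE(x)}dx$ over $|x|>\alpha$.

The points at distance at least $\alpha$ from $2\pi\mathbb Z$ contribute $O(e^{-VE_*})$. The remaining points have $|x-\theta|>\pi$, so they contribute $O(e^{-V\pi^2/4s})$. Both terms are $o(\mathcal N)$. Hence every limit point of $\int x\,\omega(dx)$ lies in $[-\alpha,\alpha]$. ∎

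Here $s$ is a four-volume and $E_*$ is an energy density, so no cutoff appears in the statement. If the assumption holds for every small $\alpha$, the residual density is asymptotic to $\theta/(2s)$ as $s\to\infty$, whatever the coupling and the quark masses.

## V. Discussion

The two steps of the proposal in [1] have different outcomes. Decoherence of the total winding number does remove strong CP violation, and any damping with $\gamma\gg1/V$ is enough. A horizon does not supply this damping. By Theorem 1, integrating out the hidden fields leaves both the modulus and the phase of the local winding amplitude unchanged. Agreement between different observers therefore places no condition on $\theta$.

Equation (16) suggests why the damping works. The auxiliary angle $x$ couples to the topological density throughout the volume and settles near a minimum of the vacuum energy. It acts as the constant mode of an axion [18], confined by a quadratic potential whose curvature per unit volume is $1/(2\gamma V)$. The condition $\gamma V\to\infty$ says that this potential disappears. We read the periodic well model of [1] in the same way: its bath couples to the winding coordinate itself, including the integer part, and so is not an exterior in the sense of Section III. This agrees with the view of [19] that a dynamical mechanism is needed.

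The results also bear on the order of limits discussed in [4]. Restricting to $Q=0$ is the case $\gamma=\infty$, and it conserves CP. Summing over all sectors is the case $\gamma=0$, and it violates CP uniformly in the volume. These are different local states, and Corollary 2 locates the boundary between them.

The scope of the results is limited in three ways.

- The unconditional lower bounds (10) and (20) hold at fixed, sufficiently weak coupling. Once $A$ is normalized to be bounded by one, the guaranteed signal is of order $e^{-(8\pi^2+\delta)/g^2}\sin\theta$. This is the weight of an instanton whose size is fixed in lattice units. It does not estimate the neutron's dipole moment, and it does not distinguish nominally massless Wilson quarks, which break chiral symmetry at that scale. Theorem 2 and Proposition 1 are the statements whose form survives removal of the cutoff. We do not construct the continuum limit.
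- For arbitrary exteriors, including curved ones, we prove (9) and Corollary 1. The quantitative bound of Theorem 1(b) is proved for the vacuum on flat tori, which is the setting relevant to an accelerated observer.
- All statements concern Euclidean expectation values of gluonic observables. We do not derive a relaxation rate in real time.

## Appendix: The topological charge on the lattice

Geometric lattice charges go back to Lüscher [12]. We use a version based on the projectors familiar from almost flat bundles [20], because it makes the reflection symmetry explicit.

**Construction.** Choose a smooth, even, real function $f$, supported in $[-3/4,3/4]$, with $\sum_{k\in\mathbb Z}f(t-k)^2=1$. For a point $x$ of the continuum torus and a lattice site $v$, put $f_v(x)=\prod_\mu f(x_\mu-v_\mu)$. If $x$ lies in a cell $c$, only the vertices of $c$ have $f_v(x)\neq0$.

For two vertices $v,w$ of a common cell, let $U_{vw}$ be the average of the parallel transporters along the shortest lattice paths from $w$ to $v$. Define a Hermitian matrix on $\bigoplus_v\mathbb C^N$ by

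$$
\mathcal H(x)_{vw}=f_v(x)\,U_{vw}\,f_w(x).
$$

If all links of $c$ equal $1$, then $\mathcal H(x)$ is a projector of rank $N$ for $x\in c$. For an admissible field, an axial gauge on $c$ brings all its links within $O(\varepsilon)$ of $1$. So for small $\varepsilon$, the spectral projector $\Pi(x)$ onto the eigenvalues of $\mathcal H(x)$ above $1/2$ has rank $N$ and is smooth on the torus. Put

$$
\mathcal F=\Pi\,d\Pi\wedge d\Pi\,\Pi,\qquad q_c=\frac1{8\pi^2}\int_c\operatorname{tr}\mathcal F\wedge\mathcal F .
$$

**Proof of (Q1).** The number $q_c$ is real and depends continuously on the links of $c$ alone. A gauge transformation conjugates $\Pi$ by a constant unitary. Charge conjugation replaces $\Pi$ by its complex conjugate. Neither changes $q_c$.

Lattice symmetries preserve the construction, and reflections reverse the orientation of the integral. If all links of $c$ equal $1$, then $\mathcal F$ is proportional to $\sum_vdf_v\wedge df_v=0$. By continuity and gauge invariance, $|q_c|\le1/4$ once $\varepsilon$ is small enough.

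**Proof of (Q2).** By Chern–Weil theory, $Q=\int(c_2-c_1^2/2)$ for the vector bundle $\operatorname{ran}\Pi$. This is an integer because the intersection form of the four-torus is even.

**Proof of (Q3).** Embed an instanton of size $\rho$, in singular gauge, in an $SU(2)$ subgroup. Multiply its potential by a cutoff that equals $1$ for $|x|\le1/2$ and $0$ for $|x|\ge1$. The potential and its first derivatives are $O(\rho^2)$ in the cutoff region. So the charge is unchanged, and the action tends to $4\pi^2$, in the normalization of $S$, as $\rho\to0$. Fix $\rho$ so that the action is below $4\pi^2+\delta/4$.

Rescale the unit ball to a ball of radius $R/4$ at the centre of $B$, and extend the connection trivially to the torus. Let $I$ consist of its parallel transporters along the links. These equal $1$ on and outside $\partial B$. The plaquettes are $1+O(R^{-2})$, and $S_B(I)$ converges to the continuum action as a Riemann sum. Thus, for large $R$, the field $I$ is admissible and obeys the action bound.

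It remains to find its charge. Let $T_{vx}$ be the continuum transporter along the segment from $x$ to $v$. The map

$$
\iota_x:\ \xi\mapsto\big(f_v(x)\,T_{vx}\,\xi\big)_v
$$

embeds the continuum fibre at $x$ isometrically, and $\iota_x\iota_x^\dagger=\mathcal H(x)+O(R^{-2})$. Hence, for large $R$, $\Pi(x)\iota_x$ is an isomorphism from the continuum bundle onto $\operatorname{ran}\Pi$. So $Q(I)=\pm1$. The cells outside $B$ contribute nothing, and a reflection, if needed, gives $Q_B(I)=1$. ∎
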